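\documentclass[preprint,amsmath,amssymb,11pt,aps]{revtex4}
\usepackage{bm}

\begin{document}
\title{Exact level counting and persistent spin currents in an elastic Landau system with many charged dislocations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a neutral particle with a magnetic dipole moment in an elastic Landau system that contains $N$ charged dislocations, with arbitrary positions and arbitrary nontrivial Aharonov-Casher phases. We prove that the $n$th gap between Landau levels contains exactly $nN$ bound states when the wave function is regular, and we obtain the exact number for every other self-adjoint boundary condition at the cores. For the equivalent problem of $N$ Aharonov-Bohm solenoids in a uniform field, this replaces the upper bounds and large-separation results of Mine [Ann. Henri Poincar\'e {\bf 6}, 125 (2005)] by equalities valid for all configurations. We then calculate, at any temperature, the phase average of the persistent spin current around each dislocation, and find that it does not depend on the other dislocations. For periodic arrays below an explicit density, we obtain the exact number of states per unit area in the Landau levels and in the gaps.
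\end{abstract}

\maketitle

\section{Introduction}

Energy levels that depend on a geometric phase give rise to equilibrium currents, which follow from the Byers-Yang relation \cite{by}. For a neutral particle whose magnetic moment encircles a line of charge, the relevant phase is the Aharonov-Casher phase \cite{ac}, and the associated currents are persistent spin currents \cite{ba}. Crystals supply such lines, because dangling bonds can charge the core of a dislocation \cite{read}.

In the geometric theory of defects \cite{kat}, a uniform density of parallel screw dislocations acts on the transverse motion as a uniform magnetic field and produces the elastic Landau levels \cite{f4}. Bakke and Furtado \cite{bf} placed one charged dislocation in this medium. By separating variables, they found the dependence of the spectrum on the Aharonov-Casher phase and the resulting persistent spin currents. Recent studies of related backgrounds deal with effective noncommutativity \cite{nc}, spin transport in nanowires \cite{ps} and magnetic localization at a single dislocation \cite{fmhg}.

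With two or more charged dislocations the rotational symmetry is lost, and the transverse problem becomes that of several Aharonov-Bohm solenoids in a uniform field \cite{nambu}. For one solenoid, all boundary conditions were analysed by Exner, \v{S}\v{t}ov\'{\i}\v{c}ek and Vyt\v{r}as \cite{esv}. For $N$ solenoids, the closest work is that of Mine \cite{mine}. He bounded from above the number of levels between two Landau levels and below the lowest one, and located these levels when the solenoids are far apart. For example, two regular solenoids were known to produce $2n$ levels in the $n$th gap provided that their distance is large enough. In the same regime, \v{S}\v{t}ov\'{\i}\v{c}ek \cite{sto} calculated the shift of the lowest of them. For periodic arrays, Geyler and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{gs} studied the zero modes, while Mine and Nomura \cite{mn} gave a sufficient condition for a Landau level to survive, together with estimates of the density of states. To our knowledge, the number of levels in a gap has not been determined for a general configuration.

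In this paper, we determine this number for all positions, all nontrivial phases and all self-adjoint boundary conditions. The result is given in Eqs. (\ref{main}) and (\ref{below}); for regular wave functions it is $nN$ in the $n$th gap. Two of our tools are known: the holomorphic zero modes of Aharonov and Casher \cite{ac2}, and the ladder operators and commutation argument used in Refs. \cite{mine,mn}. The new observation is that the solutions at two consecutive Landau energies have the same space of boundary values at the cores. This fixes the index of a quadratic form that counts the levels between these energies. The exact count then allows us to follow the levels through a period of one phase, which gives the mean persistent spin current (\ref{mean}). The same method yields the exact densities of states (\ref{dos}) for periodic arrays.

The plan of the paper is the following. In section II, we introduce the model and construct the solutions at the Landau energies; in section III, we count the energy levels; in section IV, we calculate the persistent spin currents; in section V, we treat periodic arrays; section VI contains the conclusions.

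\section{the Aharonov-Casher effect for several charged dislocations}

In this section, we fix the Hamiltonian and its boundary conditions. We use $\hbar=c=1$ and the line element $ds^{2}=d\rho^{2}+\rho^{2}d\varphi^{2}+(dz+\Omega\rho^{2}d\varphi)^{2}$, where $\Omega$ is proportional to the density of screw dislocations \cite{f4}. The particle has mass $m$, axial momentum $k$ with $\Omega k>0$, and spin projection $s=\pm1$ on the $z$-axis. As in the working equation of Ref. \cite{bf}, we keep only the terms that commute with $\sigma^{3}$. If charged dislocations with Aharonov-Casher phases $\phi_{1},\ldots,\phi_{N}$ cross the plane at distinct points $\vec r_{1},\ldots,\vec r_{N}$, the transverse Hamiltonian is
\begin{equation}
\frac{1}{2m}\left[\vec p-\Omega k\,\hat z\times\vec r+s\sum_{j=1}^{N}\frac{\phi_{j}}{2\pi}\,\frac{\hat z\times(\vec r-\vec r_{j})}{|\vec r-\vec r_{j}|^{2}}\right]^{2}+\frac{1}{2m}\left(k+s\frac{\Omega}{2}\right)^{2}.
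\label{ham}
\end{equation}
A gauge transformation replaces $-s\phi_{j}/2\pi$ by its fractional part $\alpha_{j}$. We assume that all phases are nontrivial, that is, $0<\alpha_{j}<1$.

Let us introduce the variable $w=\sqrt{\Omega k}\,(x+iy)$, denote the cores by $w_{j}$, and define
\begin{equation}
\Phi=\frac{|w|^{2}}{2}+\sum_{j}\alpha_{j}\ln|w-w_{j}|,\qquad a=e^{-\Phi}\,\partial_{\bar w}\,e^{\Phi},\qquad a^{\dagger}=-e^{\Phi}\,\partial_{w}\,e^{-\Phi}.
\end{equation}
With $\vec\Pi=-i\vec\nabla-\hat z\times\vec\nabla\Phi$, we have, away from the cores,
\begin{equation}
[a,a^{\dagger}]=1,\qquad L\equiv a^{\dagger}a=\frac{1}{4}\,\vec\Pi^{2}-\frac{1}{2}.
\end{equation}
An eigenvalue $\lambda$ of $L$ corresponds to the energy
\begin{equation}
\mathcal{E}(\lambda)=\frac{2\Omega k}{m}\left(\lambda+\frac12\right)+\frac{1}{2m}\left(k+s\frac{\Omega}{2}\right)^{2}.
\end{equation}
The elastic Landau levels are $\mathcal{E}_{q}=\mathcal{E}(q)$, with $q=0,1,2,\ldots$. We call the open interval $n-1<\lambda<n$, with $n\geq1$, the $n$th gap. Levels are always counted with multiplicity. For $N=1$ and regular wave functions, the spectrum of Ref. \cite{bf} has a single eigenvalue in this gap, $\lambda=n-1+\alpha_{1}$, with multiplicity $n$.

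Near $w_{j}$, we write $\zeta=w-w_{j}=re^{i\theta}$. Then $\Phi=r^{2}/2+\alpha_{j}\ln r+\mathrm{Re}\,g_{j}$, with $g_{j}$ holomorphic. The local gauge transformation $\psi^{(j)}=e^{-i\,\mathrm{Im}\,g_{j}}\psi$ turns $a$, $a^{\dagger}$ and $L$ into the operators of a single line placed at $\zeta=0$. We can therefore use the known description of the boundary conditions \cite{esv,mine}, which reads as follows. Let $\mathcal{D}$ be the space of square integrable functions $\psi$ such that $L\psi$, calculated away from the cores, is square integrable. The angular components $1$ and $e^{i\theta}$ of $\psi^{(j)}$ behave, respectively, as
\begin{equation}
A_{j}\,r^{-\alpha_{j}}+B_{j}\,r^{\alpha_{j}}+o(r^{\alpha_{j}}),\qquad C_{j}\,r^{\alpha_{j}-1}+D_{j}\,r^{1-\alpha_{j}}+o(r^{1-\alpha_{j}}).
\end{equation}
The map $\Gamma\psi=(A,B,C,D)$ sends $\mathcal{D}$ onto $\mathbb{C}^{4N}$. Its kernel is the domain of the closure of $L$ on test functions, by which we mean smooth functions with compact support away from the cores. For $\Gamma\psi=x$ and $\Gamma\chi=x'$, Green's formula is
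\begin{eqnarray}
\langle\psi,L\chi\rangle-\langle L\psi,\chi\rangle&=&W(x,x')\nonumber\\
&\equiv&\pi\sum_{j}\left[\alpha_{j}\left(\bar A_{j}B'_{j}-\bar B_{j}A'_{j}\right)+(1-\alpha_{j})\left(\bar C_{j}D'_{j}-\bar D_{j}C'_{j}\right)\right].
\label{green}
\end{eqnarray}
The self-adjoint extensions are the restrictions $H_{\Lambda}$ of $L$ to $\Gamma^{-1}(\Lambda)$, where $\Lambda\subset\mathbb{C}^{4N}$ is any $2N$-dimensional subspace on which $W$ vanishes. Two of these subspaces will be important:
\begin{equation}
\Lambda_{\mathrm{reg}}=\{A=C=0\},\qquad\Lambda_{0}=\{B=C=0\}.
\end{equation}
The first one gives the Friedrichs extension $H_{\mathrm{reg}}\geq0$, which is the regular boundary condition adopted in Ref. \cite{bf}. The other extensions describe contact interactions at the cores. They are relevant to the Aharonov-Casher problem because the term $\vec\nabla\cdot\vec E$ can select singular solutions \cite{hagen}.

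Next, we construct solutions at the Landau energies. Let $F$ be a polynomial with a zero of order at least $q$ at every core, and put
\begin{equation}
\psi=(a^{\dagger})^{q}\left(e^{-\Phi}F\right).
\label{sol}
\end{equation}
Since $a(e^{-\Phi}F)=0$, we have $L\psi=q\psi$ and $a^{q}\psi=q!\,e^{-\Phi}F$, so the map $F\mapsto\psi$ is injective. The function $\psi$ has Gaussian decay at infinity. Near $w_{j}$, we expand $e^{-g_{j}}F=\sum_{l\geq q}F_{j,l}\,\zeta^{l}$ and find
\begin{equation}
\psi^{(j)}=(-1)^{q}\,e^{-r^{2}/2}\,e^{i\alpha_{j}\theta}\left(\partial_{\zeta}-\bar\zeta\right)^{q}\sum_{l\geq q}F_{j,l}\,\zeta^{l-\alpha_{j}}
=A_{j}r^{-\alpha_{j}}+D_{j}r^{1-\alpha_{j}}e^{i\theta}+O(r^{2-\alpha_{j}}),
\end{equation}
where, with $(c)_{q}=c(c+1)\cdots(c+q-1)$,
\begin{equation}
A_{j}=(-1)^{q}(1-\alpha_{j})_{q}\,F_{j,q},\qquad D_{j}=(-1)^{q}(2-\alpha_{j})_{q}\,F_{j,q+1}.
\label{jets}
\end{equation}
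Hence $\psi\in\mathcal{D}$ and $B=C=0$. The factors in (\ref{jets}) do not vanish, and Hermite interpolation allows us to prescribe all the numbers $F_{j,q}$ and $F_{j,q+1}$. Therefore, for every $q\geq0$, there are functions $\psi_{q}^{x}\in\mathcal{D}$, linear in $x$, such that
\begin{equation}
L\psi_{q}^{x}=q\,\psi_{q}^{x},\qquad\Gamma\psi_{q}^{x}=x\qquad\text{for all }x\in\Lambda_{0}.
\label{key}
\end{equation}

Note that the space $\Lambda_{0}$ in (\ref{key}) depends neither on $q$ nor on the positions of the dislocations. Note also that polynomials with zeros of order $q+2$ give infinitely many independent solutions with $\Gamma\psi=0$. Thus, every Landau level is an infinitely degenerate eigenvalue of every $H_{\Lambda}$.

\section{energy levels between the elastic Landau levels}

In this section, we calculate the dimension $\nu_{n}(\Lambda)$ of the spectral subspace of $H_{\Lambda}$ for the $n$th gap, and the corresponding dimension $\nu_{0}(\Lambda)$ for $\lambda<0$.

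We need one fact of linear algebra. For a Hermitian form $t$ on a vector space $V$, let $\mathrm{ind}(t,V)$ be the supremum of the dimensions of the subspaces on which $t$ is negative definite. Suppose that $t$ vanishes identically on a finite-dimensional subspace $Z\subset V$. Let $V_{0}$ be the subspace of vectors that are $t$-orthogonal to $Z$, and let $\kappa$ be its codimension. We can choose $z_{1},\ldots,z_{\kappa}\in Z$ and $v_{1},\ldots,v_{\kappa}\in V$ with $t(z_{i},v_{l})=\delta_{il}$. On their span $P$, the form is nondegenerate, with $\kappa$ positive and $\kappa$ negative directions. Hence $V=P\oplus P^{\perp}$ and $V_{0}=\mathrm{span}\{z_{i}\}\oplus P^{\perp}$, and both sums are $t$-orthogonal. It follows that
\begin{equation}
\mathrm{ind}(t,V)=\mathrm{ind}(t,V_{0})+\kappa.
\label{alg}
\end{equation}

Now, for $n\geq1$, consider on $\mathcal{D}$ the Hermitian form
\begin{equation}
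t_{n}(\psi,\chi)=\left\langle\left(L-n+\tfrac12\right)\psi,\left(L-n+\tfrac12\right)\chi\right\rangle-\tfrac14\langle\psi,\chi\rangle.
\end{equation}
The function $(\lambda-n+\frac12)^{2}-\frac14$ is negative precisely in the $n$th gap. By the spectral theorem, $\nu_{n}(\Lambda)=\mathrm{ind}(t_{n},\Gamma^{-1}(\Lambda))$. From (\ref{green}) and (\ref{key}), we obtain, for every $\chi\in\mathcal{D}$,
\begin{eqnarray}
t_{n}(\psi_{n}^{x},\chi)&=&\tfrac12\left\langle\psi_{n}^{x},(L-n)\chi\right\rangle=\tfrac12\,W(x,\Gamma\chi),\label{up}\\
t_{n}(\psi_{n-1}^{x},\chi)&=&-\tfrac12\left\langle\psi_{n-1}^{x},(L-n+1)\chi\right\rangle=-\tfrac12\,W(x,\Gamma\chi).
\end{eqnarray}
The difference $z^{x}=\psi_{n}^{x}-\psi_{n-1}^{x}$ has $\Gamma z^{x}=0$, so it satisfies all boundary conditions at once. Moreover,
\begin{equation}
t_{n}(z^{x},\chi)=W(x,\Gamma\chi).
\label{pair}
\end{equation}
In particular, $t_{n}$ vanishes on $Z=\{z^{x}:x\in\Lambda_{0}\}$.

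We apply (\ref{alg}) to this $Z$ and to $V=\Gamma^{-1}(\Lambda)$. Since $W$ is nondegenerate and vanishes on the $2N$-dimensional space $\Lambda_{0}$, a vector is $W$-orthogonal to $\Lambda_{0}$ if and only if it belongs to $\Lambda_{0}$. By (\ref{pair}), we have $V_{0}=\Gamma^{-1}(\Lambda\cap\Lambda_{0})$ and $\kappa=2N-\dim(\Lambda\cap\Lambda_{0})$. Furthermore, $V_{0}$ is the sum of $\ker\Gamma$ and of the functions $\psi_{n}^{x}$ with $x\in\Lambda\cap\Lambda_{0}$. By (\ref{up}), these functions are $t_{n}$-orthogonal to the whole of $V_{0}$ and do not affect the index. Therefore,
\begin{equation}
\nu_{n}(\Lambda)=m_{n}+2N-\dim(\Lambda\cap\Lambda_{0}),\qquad m_{n}\equiv\mathrm{ind}(t_{n},\ker\Gamma),
\label{rel}
\end{equation}
where $m_{n}$ does not depend on $\Lambda$ and might, at this stage, be infinite. In particular, $\nu_{n}(\Lambda_{0})=m_{n}$ and $\nu_{n}(\Lambda_{\mathrm{reg}})=m_{n}+N$.

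In order to find $m_{n}$, let $Q$ be the closure of $a^{\dagger}$ on test functions. Since $\|a^{\dagger}\psi\|^{2}=\langle\psi,(L+1)\psi\rangle$ for test functions, we have $Q^{*}Q=H_{\mathrm{reg}}+1$. The operator $QQ^{*}$ is a self-adjoint extension of $L$. Its kernel contains all the functions $\psi_{0}^{x}$, because they are square integrable and are annihilated by $a$. Its space of boundary values thus contains $\Lambda_{0}$, which forces $QQ^{*}=H_{\Lambda_{0}}$. For any closed densely defined operator $Q$, the operators $Q^{*}Q$ and $QQ^{*}$ are unitarily equivalent on the orthogonal complements of their kernels \cite{deift}. As $H_{\mathrm{reg}}+1\geq1$, we get
\begin{equation}
\nu_{1}(\Lambda_{0})=0,\qquad\nu_{n+1}(\Lambda_{0})=\nu_{n}(\Lambda_{\mathrm{reg}}).
\label{susy}
\end{equation}
This means that $m_{1}=0$ and $m_{n+1}=m_{n}+N$, so that $m_{n}=(n-1)N$. We have proved our main result: {\it for arbitrary distinct positions, arbitrary $\alpha_{j}\in(0,1)$ and every self-adjoint boundary condition $\Lambda$, the spectrum in the $n$th gap consists of exactly
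\begin{equation}
\nu_{n}(\Lambda)=(n+1)N-\dim(\Lambda\cap\Lambda_{0})
\label{main}
\end{equation}
eigenvalues. In particular, $\nu_{n}(\Lambda_{\mathrm{reg}})=nN$.}

For $N=1$, we recover the $n$-fold level of Ref. \cite{bf}. For $N>1$, Eq. (\ref{main}) shows that no displacement of the dislocations can push a level into a Landau level, as long as the cores remain distinct. For instance, two opposite charges with nontrivial phases bind $2n$ regular states in the $n$th gap however close they are, although their total phase is zero. Contact interactions change the count by an integer between $-N$ and $N$, which is the same in all gaps.

The same argument relates the energies in consecutive gaps. Let $\lambda_{n,1}\leq\cdots\leq\lambda_{n,nN}$ be the levels of $H_{\mathrm{reg}}$ in the $n$th gap. Then the levels of $H_{\Lambda_{0}}$ in the next gap are $\lambda_{n,i}+1$. The domains of these two operators share a subspace of codimension $N$, so their numbers of levels in any subinterval of a gap differ by at most $N$. Over the whole gap, $H_{\mathrm{reg}}$ has exactly $N$ more levels. If we cut the gap at any point, its excess in each part must therefore lie between $0$ and $N$. This gives
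\begin{equation}
\lambda_{n+1,i}\leq\lambda_{n,i}+1\leq\lambda_{n+1,i+N},\qquad i=1,\ldots,nN.
\end{equation}

It remains to count the levels below $\mathcal{E}_{0}$, that is, to find the index of $\langle\psi,L\psi\rangle$ on $\Gamma^{-1}(\Lambda)$. Define
\begin{equation}
\Lambda'=\Lambda\cap\{C=0\},\qquad b(x,x')=\pi\sum_{j}\alpha_{j}\bar A_{j}B'_{j}.
\end{equation}
By (\ref{green}), the form $b$ is Hermitian on $\Lambda'$. We write $p=\mathrm{ind}(b,\Lambda')$ and $\kappa'=2N-\dim\Lambda'$. Let $\vartheta_{j}=\vartheta(|w-w_{j}|/\delta)$, where $\vartheta$ is a smooth cutoff equal to $1$ near zero and $\delta$ is small. Every $\psi\in\mathcal{D}$ with $C=0$ is the sum of an element of $\ker\Gamma$ and of the function
\begin{equation}
\psi_{0}^{(A,0,0,D)}+\sum_{j}B_{j}\,e^{i\,\mathrm{Im}\,g_{j}}\,|w-w_{j}|^{\alpha_{j}}\,\vartheta_{j}.
\label{trial}
\end{equation}
We integrate by parts, approximating the element of $\ker\Gamma$ by test functions and using $a\,r^{\alpha_{j}}=\alpha_{j}r^{\alpha_{j}-1}e^{i\theta}+O(r^{\alpha_{j}+1})$ in the local gauge. For two functions with $C=0$, this yields
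\begin{equation}
\langle\psi,L\chi\rangle=\langle a\psi,a\chi\rangle+b(\Gamma\psi,\Gamma\chi).
\label{parts}
\end{equation}
Hence the form is nonnegative on a subspace of codimension $p+\kappa'$, and $\nu_{0}(\Lambda)\leq p+\kappa'$.

For the opposite inequality, we use three groups of trial functions. The first consists of $p$ functions (\ref{trial}) whose boundary values span a subspace of $\Lambda'$ on which $b$ has a negative definite matrix $b_{-}$. The third consists of fixed functions $u_{1},\ldots,u_{\kappa'}\in\Gamma^{-1}(\Lambda)$ with linearly independent vectors $C$. For the second, we choose $y_{i}\in\Lambda_{0}$ with $A=0$ and $W(y_{i},\Gamma u_{l})=\delta_{il}$, and take $(1-\sum_{j}\vartheta_{j})\,\psi_{0}^{y_{i}}\in\ker\Gamma$. The contribution of the $j$th core to $\|a\psi\|$ is $O(\delta^{\alpha_{j}})$ in the first group and $O(\delta^{1-\alpha_{j}})$ in the second, and all these functions converge in norm as $\delta\to0$. By (\ref{green}) and (\ref{parts}), the matrix of the form tends to
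\begin{equation}
\begin{pmatrix}b_{-}&0&*\\0&0&I\\ *&I&*\end{pmatrix},
\end{equation}
where $I$ is the unit matrix of order $\kappa'$. By (\ref{alg}), this matrix has $p+\kappa'$ negative eigenvalues, and they remain negative for small $\delta$. Thus, {\it the number of levels below the lowest Landau level is}
\begin{equation}
\nu_{0}(\Lambda)=2N-\dim\Lambda'+\mathrm{ind}(b,\Lambda').
\label{below}
\end{equation}
Equations (\ref{main}) and (\ref{below}) account for the whole spectrum outside the Landau levels, and neither of them involves the positions of the dislocations.

\section{persistent spin currents}

From now on, we use the regular boundary condition. For fixed $s$ and $k$, the Byers-Yang relation gives the contribution of the $n$th gap to the persistent spin current around the $j$th dislocation,
\begin{equation}
\mathcal{I}_{j}^{(n)}=-\sum_{i=1}^{nN}f(\mathcal{E}_{n,i})\,\frac{\partial\mathcal{E}_{n,i}}{\partial\phi_{j}}=\frac{s}{2\pi}\,\frac{\partial}{\partial\alpha_{j}}\sum_{i=1}^{nN}G(\mathcal{E}_{n,i}),
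\label{cur}
\end{equation}
where $\mathcal{E}_{n,i}=\mathcal{E}(\lambda_{n,i})$, $f$ is a smooth occupation function and $G'=f$. The Landau levels do not depend on the phases and do not contribute. Our aim is to average (\ref{cur}) over a period of $\phi_{j}$, with the other phases fixed.

In the local gauge, the angular momentum about $w_{j}$ takes the values $l-\alpha_{j}$, with $l$ an integer. This gives the Hardy inequality
\begin{equation}
\left\|\,|w-w_{j}|^{-1}\psi\right\|^{2}\leq K\left(\|\vec\Pi\psi\|^{2}+\|\psi\|^{2}\right),
\label{hardy}
\end{equation}
with $K$ locally bounded for $0<\alpha_{j}<1$. The form domain of $H_{\mathrm{reg}}$ is therefore independent of $\alpha_{j}$, and $H_{\mathrm{reg}}$ is an analytic family of type (B), whose isolated eigenvalues of finite multiplicity have analytic branches \cite{kato}. By (\ref{main}), the $nN$ branches through any given $\alpha_{j}$ exhaust the gap for nearby values. Hence, the last sum in (\ref{cur}) is smooth on $(0,1)$, and we need only its limits at the two ends.

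Let $H'$ and $\vec\Pi'$ be the operators without the $j$th charge. Let $H(\beta)$ be the operator with $\alpha_{j}=\beta$, where $0<|\beta|<1/2$; a negative $\beta$ is gauge equivalent to $\alpha_{j}=1+\beta$. We first show that, if $w_{j}$ stays at a distance at least $2R$ from the other cores, then
\begin{equation}
\left\|(H(\beta)+1)^{-1}-(H'+1)^{-1}\right\|\leq K_{R}\,|\beta|^{1/2},
\label{res}
\end{equation}
with $K_{R}$ independent of $w_{j}$. We have $\vec\Pi=\vec\Pi'-\beta\vec\tau$, with $\vec\tau=\hat\theta/r$. Take unit vectors $h$ and $h'$, and put $u=(H(\beta)+1)^{-1}h$ and $v=(H'+1)^{-1}h'$. The norms of $u$, $v$, $\vec\Pi u$ and $\vec\Pi'v$ are bounded. The diamagnetic and Sobolev inequalities then bound $u$ in $L^{8}$. In the local gauge, $H'$ acts on the disc $r<2R$ as the Landau operator centred at $w_{j}$. Interior elliptic regularity thus bounds $v$ in $L^{\infty}$ and $\vec\Pi'v$ in $L^{4}$ on the disc $r<R$, uniformly in $w_{j}$.

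Now put $\eta=\min(1,r/R)^{|\beta|}$. On the disc $r<R$, we have $\|\vec\nabla\eta\|^{2}=\|\beta\vec\tau\eta\|^{2}=\pi|\beta|$ and $\|1-\eta\|_{L^{4}}=O(|\beta|)$, while $|\vec\tau|\leq1/R$ outside it. Consequently, $\eta v$ belongs to the form domain of $H(\beta)$, and
\begin{equation}
\vec e\equiv\vec\Pi(\eta v)-\vec\Pi'v=(\eta-1)\vec\Pi'v-iv\vec\nabla\eta-\beta\vec\tau\eta v
\end{equation}
has norm $O(|\beta|^{1/2})$. By (\ref{hardy}), $u$ belongs to the form domain of $H'$. Testing the equation for $u$ with $\eta v$, and the equation for $v$ with $u$, we obtain
\begin{equation}
4\langle\eta v,h\rangle-4\langle h',u\rangle=\langle\vec e,\vec\Pi u\rangle-\beta\langle\vec\Pi'v,\vec\tau u\rangle+2\langle(\eta-1)v,u\rangle.
\end{equation}
The product $\langle\vec\Pi'v,\vec\tau u\rangle$ is bounded by H\"older's inequality, because $\vec\tau\in L^{8/5}$ on the disc and $\frac14+\frac58+\frac18=1$. Since $\|(\eta-1)v\|=O(|\beta|)$, we get $\langle v,h\rangle-\langle h',u\rangle=O(|\beta|^{1/2})$, which is (\ref{res}).

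By (\ref{main}) and (\ref{res}), as $\beta\to0$, $n(N-1)$ levels of the $n$th gap converge to those of $H'$, and the other $n$ approach the ends of the gap. To decide which end, we move the $j$th dislocation at fixed $\beta$. We use the following consequence of the spectral theorem: if $\|(H-\lambda)\psi\|\leq\delta\|\psi\|$ on a $d$-dimensional space, then the spectral subspace of $H$ for $[\lambda-\delta,\lambda+\delta]$ has dimension at least $d$.

First, the levels in the gap depend continuously on $w_{j}$. Indeed, let $\psi$ be an eigenfunction, and displace $w_{j}$ by a small $\xi$, so that $g_{j}$ becomes $g_{j}^{\xi}$. With a fixed cutoff $\vartheta_{j}$, the function
\begin{equation}
\vartheta_{j}(w)\,e^{i\,\mathrm{Im}\,g_{j}^{\xi}(w)}\,\psi^{(j)}(w-\xi)+\left(1-\vartheta_{j}(w)\right)\psi(w)
\end{equation}
satisfies the displaced boundary conditions and tends to $\psi$ as $\xi\to0$. It solves the displaced equation exactly where $\vartheta_{j}=1$. Elsewhere the error tends to zero in norm, because $\psi$ is smooth in the transition region and the vector potential changes uniformly by $O(|\xi|)$. This produces $nN$ levels close to the original ones, and by (\ref{main}) there are no others.

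Second, let $|w_{j}|\to\infty$. We cut off the gap eigenfunctions of $H'$ to the disc of radius $|w_{j}|/3$ about the origin, and those of the $j$th line alone to the disc of the same radius about $w_{j}$. On each disc, the lines outside it are removed by a gauge transformation, and the error due to the cutoff is $O(1/|w_{j}|)$. Using (\ref{main}) again, we see that the levels in the gap converge to those of $H'$ together with an $n$-fold level. The latter is $n-1+\beta$ for $\beta>0$, and $n+\beta$ for $\beta<0$.

Now choose a ray from $w_{j}$ to infinity that avoids the other cores. Choose also $0<\varepsilon<1/4$ so small that the levels of $H'$ in the gap are farther than $2\varepsilon$ from its ends. By (\ref{res}), there is $0<\beta_{0}<\varepsilon$ such that, for $0<|\beta|<\beta_{0}$, neither $n-1+\varepsilon$ nor $n-\varepsilon$ is an eigenvalue of $H(\beta)$ at any point of the ray. These two values divide the gap into three intervals. By continuity, the numbers of levels in them are constant along the ray, and we can read them off at infinity. They are $(n,\,n(N-1),\,0)$ for $\beta>0$, and $(0,\,n(N-1),\,n)$ for $\beta<0$. Since $\varepsilon$ is arbitrary, we conclude that {\it exactly $n$ levels of the $n$th gap tend to $\mathcal{E}_{n-1}$ as $\alpha_{j}\to0^{+}$, and exactly $n$ tend to $\mathcal{E}_{n}$ as $\alpha_{j}\to1^{-}$; in both limits, the others tend to the levels of $H'$.}

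We can now integrate (\ref{cur}), as an improper integral at the two ends. The levels of $H'$ cancel, and we obtain
\begin{equation}
\left\langle\mathcal{I}_{j}^{(n)}\right\rangle\equiv\int_{0}^{1}\mathcal{I}_{j}^{(n)}\,d\alpha_{j}=\frac{s\,n}{2\pi}\int_{\mathcal{E}_{n-1}}^{\mathcal{E}_{n}}f(\mathcal{E})\,d\mathcal{E}.
\label{meann}
\end{equation}
For the Fermi distribution with temperature $T>0$ and chemical potential $\mathcal{E}_{F}$, we take $G(\mathcal{E})=-T\ln[1+e^{(\mathcal{E}_{F}-\mathcal{E})/T}]$, with $k_{B}=1$. The series $\sum_{n,i}G(\mathcal{E}_{n,i})$ converges uniformly in $\alpha_{j}$, by (\ref{main}). The differentiated series converges locally uniformly, because the Hellmann-Feynman formula and (\ref{hardy}) bound $|\partial\lambda/\partial\alpha_{j}|$ by a locally bounded multiple of $1+\lambda$. We may therefore sum (\ref{meann}) over $n$. Since $\sum_{n\geq1}n[G(\mathcal{E}_{n})-G(\mathcal{E}_{n-1})]=-\sum_{q\geq0}G(\mathcal{E}_{q})$, {\it the mean persistent spin current around each charged dislocation is}
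\begin{equation}
\left\langle\mathcal{I}_{j}\right\rangle=\frac{s\,T}{2\pi}\sum_{q=0}^{\infty}\ln\left[1+e^{(\mathcal{E}_{F}-\mathcal{E}_{q})/T}\right]\ \xrightarrow{\ T\to0\ }\ \frac{s}{2\pi}\sum_{\mathcal{E}_{q}<\mathcal{E}_{F}}\left(\mathcal{E}_{F}-\mathcal{E}_{q}\right).
\label{mean}
\end{equation}

Note that neither the number, nor the positions, nor the charges of the other dislocations appear in (\ref{meann}) or (\ref{mean}). A filled gap carries the mean current $n\,s\,\Omega k/\pi m$. For $N=1$, each of its $n$ states carries the constant current $s\,\Omega k/\pi m$, which is the result of Ref. \cite{bf}. A net flow of $n$ levels through the $n$th gap is what one expects from Laughlin's argument \cite{laughlin} and its rigorous versions \cite{ass,dnsb}. The derivation above establishes it for singular lines in any arrangement, and also identifies the limit of every level in the gap.

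\section{periodic array of charged dislocations}

In this section, we let the charged dislocations have a positive density $\varrho$. We consider a periodic array with $N$ of them at arbitrary positions in each cell, and denote by $\bar\alpha$ the mean of the $\alpha_{j}$. The function $\Phi$ is now a solution of $\nabla^{2}\Phi=2+2\pi\sum_{j}\alpha_{j}\delta(w-w_{j})$. We assume that the number of flux quanta per cell,
\begin{equation}
M=N\left(\frac{\Omega k}{\pi\varrho}+\bar\alpha\right),
\end{equation}
is rational. By enlarging the cell, we may take it to be an integer. The magnetic Bloch decomposition \cite{mn} then gives, for each quasimomentum, a problem on a torus with $N$ cores. Its spectrum is discrete, and its ordered eigenvalues are continuous functions of the quasimomentum. The square integrable solutions of $a\psi=0$ are $e^{-\Phi}F$, where $F$ is a theta function, that is, a holomorphic section of a line bundle of degree $M$. By the Riemann-Roch theorem, the sections with a zero of order at least $q$ at every core form a space of dimension $M-qN$, whenever this number is positive.

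Let $n\geq1$ be such that $M>(n+1)N$, that is,
\begin{equation}
\frac{\Omega k}{\pi}>(n+1-\bar\alpha)\,\varrho.
\label{thr}
\end{equation}
This is the condition under which Mine and Nomura \cite{mn} showed that $\mathcal{E}_{n}$ remains an infinitely degenerate eigenvalue. We fix the quasimomentum and use theta functions in (\ref{sol}). Comparing the dimensions $M-qN$, $M-(q+1)N$ and $M-(q+2)N$, we see from (\ref{jets}) that (\ref{key}) holds for $q\leq n-1$. For $q=n$, we can still prescribe $A$. Hence, there is an $N$-dimensional subspace $\Lambda_{1}\subset\Lambda_{0}$, parametrized by $A$, such that $\psi_{q}^{x}$ exists for all $x\in\Lambda_{1}$ and all $q\leq n$. Since (\ref{key}) holds for $q=0$, the identity $QQ^{*}=H_{\Lambda_{0}}$ and Eq. (\ref{susy}) remain valid.

For $1\leq q\leq n$, we apply (\ref{alg}) to $t_{q}$ on the regular domain, with $Z=\{\psi_{q}^{x}-\psi_{q-1}^{x}:x\in\Lambda_{1}\}$. For $x\in\Lambda_{1}$ and $x'\in\Lambda_{\mathrm{reg}}$, we have $W(x,x')=\pi\sum_{j}\alpha_{j}\bar A_{j}B'_{j}$. Thus $V_{0}=\Gamma^{-1}(\Lambda_{\mathrm{reg}}\cap\Lambda_{0})$, which has codimension $N$. The domain of $H_{\Lambda_{0}}$ is the sum of $V_{0}$ and of the functions $\psi_{q}^{x}$ with $x\in\Lambda_{1}$, and by (\ref{up}) these do not affect the index. Therefore, $\nu_{q}(\Lambda_{\mathrm{reg}})=\nu_{q}(\Lambda_{0})+N$. Together with (\ref{susy}), this gives $\nu_{q}(\Lambda_{\mathrm{reg}})=qN$.

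Next, let $d_{q}$ be the multiplicity of the eigenvalue $q$ of $H_{\mathrm{reg}}$ on the torus. The regular zero modes correspond to the theta functions that vanish at the cores, so $d_{0}=M-N$. For $1\leq q\leq n$, the eigenvalue $q$ of $H_{\Lambda_{0}}=QQ^{*}$ has multiplicity $d_{q-1}$, and $A$ takes all values in $\mathbb{C}^{N}$ on its eigenspace. On the other hand, Green's formula applied to $\psi_{q}^{x}$, with $x\in\Lambda_{1}$, shows that a regular eigenfunction with eigenvalue $q$ has $B=0$. The regular eigenspace is therefore the subspace $A=0$ of the eigenspace of $H_{\Lambda_{0}}$. It follows that $d_{q}=d_{q-1}-N=M-(q+1)N$.

These numbers are the same for all quasimomenta. Hence, each of the corresponding ordered eigenvalues either equals a Landau level identically or stays inside one open gap, and the next eigenvalue is everywhere larger than $n$. Since the Brillouin zone is compact, the bands that are not Landau levels keep a positive distance from $\mathcal{E}_{0},\ldots,\mathcal{E}_{n}$. Dividing by the area $N/\varrho$ of the cell, we conclude that {\it for rational $M$ and under the condition (\ref{thr}), the levels $\mathcal{E}_{0},\ldots,\mathcal{E}_{n}$ are isolated points of the spectrum, the $q$th gap contains exactly $qN$ bands for $1\leq q\leq n$, and the numbers of states per unit area are}
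\begin{equation}
\begin{aligned}
&\frac{\Omega k}{\pi}-(q+1-\bar\alpha)\,\varrho&&\text{at the level }\mathcal{E}_{q},\quad 0\leq q\leq n,\\
&q\,\varrho&&\text{in the }q\text{th gap},\quad 1\leq q\leq n.
\end{aligned}
\label{dos}
\end{equation}

We can see that each charged dislocation again supplies $q$ states to the $q$th gap. No lower bound on the distance between the cores is needed, and the weight of $\mathcal{E}_{n}$ tends to zero precisely at the threshold (\ref{thr}).

\section{conclusions}

We have extended the elastic Landau system of Ref. \cite{bf} from one charged dislocation to any finite arrangement. The number of bound states in each gap, and below the lowest Landau level, has been obtained for all self-adjoint boundary conditions. It does not depend on the positions of the dislocations, and it equals $nN$ in the $n$th gap for regular wave functions. The same statements hold for Aharonov-Bohm solenoids in a uniform magnetic field, where they remove the assumption of large separation from the count of Ref. \cite{mine}.

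From this count we have derived the phase average of the persistent spin current around each dislocation at any temperature. For periodic arrays with rational flux that satisfy (\ref{thr}), we have also obtained the exact weights of the Landau levels and of the gaps. We have not found closed expressions for the individual energies when $N>1$, nor for the current at a fixed phase. Our results concern the spin-diagonal Hamiltonian (\ref{ham}), and the effect of terms that flip the spin remains to be studied.

\end{document}
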